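\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}^W}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hc}{\mathsf{h}_c}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
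\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Cohomological spectrums of singular varieties]{Numerical spectrums control cohomological spectrums on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a projective variety $X$, in any characteristic and with arbitrary singularities. We show that the spectral radius of $f^*$ on $H^{2i}(X,\Q_l)$ is the $i$-th dynamical degree of $f$. We also bound each nonzero eigenvalue from both sides in terms of its weight and the dynamical degrees. For smooth $X$ this is a theorem of Xie. As a consequence, for a $q$-polarized endomorphism of any projective scheme, the nonzero eigenvalues of weight $w$ have absolute value $q^{w/2}$. On a normal variety such an endomorphism splits the weight filtration. The bounds fail for quasi-projective varieties, even smooth ones.
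\end{abstract}

\maketitle

\section{Introduction}
Xie \cite{Xie} proved that the dynamical degrees of an endomorphism of a smooth projective variety control its eigenvalues on $l$-adic cohomology. In this paper we remove the smoothness assumption.

\subsection{Action of endomorphisms}
Let $X$ be a projective variety of dimension $d$ over an algebraically closed field $\bk$. It need not be smooth or even normal. Let $f:X\to X$ be a surjective endomorphism.

\subsubsection{Numerical spectrum}
Fix an ample line bundle $L$. For $i=0,\dots,d$ put
$$\beta_i(f):=\lim_{n\to\infty}\big(((f^n)^*L)^i\cdot L^{d-i}\big)^{1/n},\qquad \beta_i^-(f):=\frac{\deg f}{\beta_{d-i}(f)}.$$
The limits exist, do not depend on $L$, and form a log-concave sequence \cite{DS,Dang,Tru20}. They are the dynamical degrees of $f$. For smooth $X$, the numbers $\beta_i(f)$ and $\beta_i^-(f)$ are the largest and the smallest absolute value of an eigenvalue of $f^*$ on the numerical group $N^i(X)\otimes\R$.

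The \emph{numerical polygon} $NP_f:[0,2d]\to\R$ is the concave function obtained by linear interpolation from the values $NP_f(2i)=\log\beta_i(f)$. The \emph{lower numerical polygon} is
$$NP_f^-(x):=NP_f(2d)-NP_f(2d-x).$$
It interpolates the values $NP^-_f(2i)=\log\beta_i^-(f)$.

\subsubsection{Cohomological spectrum}
Fix a prime $l\neq\mathrm{char}\,\bk$ and an embedding $\overline{\Q}_l\hookrightarrow\C$. The group $H^j(X):=H^j(X,\Q_l)$ carries Deligne's weight filtration $W$, with weights in $[0,j]$. Let $\Sp_{j,w}(f)$ be the set of \emph{nonzero} eigenvalues of $f^*$ on $\Gr_wH^j(X)$. Let $\alpha_j(f)$ be the spectral radius of $f^*$ on $H^j(X)$.

\subsubsection{Main result and consequences}
\begin{thm}\label{thmmain}
Every $\la\in\Sp_{j,w}(f)$ is an algebraic number and satisfies
\begin{equation}\label{eqmain}
NP_f^-(w)\ \leq\ \log|\la|\ \leq\ \min\{NP_f(w),\,NP_f(j)\}.
\end{equation}
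Both $\beta_i(f)$ and $\beta_i^-(f)$ are absolute values of elements of $\Sp_{2i,2i}(f)$. In particular,
$$\alpha_{2i}(f)=\beta_i(f)\quad(0\leq i\leq d),\qquad \alpha_{2i+1}(f)\leq\sqrt{\beta_i(f)\beta_{i+1}(f)}\quad(0\leq i<d).$$
\end{thm}

For smooth $X$ only $w=j$ occurs, and we recover the main theorem of \cite{Xie}. Theorem \ref{thmgeneral} gives a version for arbitrary endomorphisms of projective schemes.

\begin{rem}
It follows that the convex hull of the points $(w,\log|\la|)$, for $\la\in\Sp_{j,w}(f)$ and all $j,w$, is exactly the region between $NP_f^-$ and $NP_f$.
\end{rem}

An endomorphism $f$ is \emph{$q$-polarized} if $f^*L$ is numerically equivalent to $qL$ for some ample $L$ and some $q>1$. For these maps we obtain an analogue of Deligne's theorem on the weights of Frobenius.

\begin{cor}\label{corpol}
Let $f$ be a $q$-polarized endomorphism of a projective scheme $X$ over $\bk$. Every nonzero eigenvalue of $f^*$ on $\Gr_wH^j(X)$ is algebraic, and all its complex conjugates have absolute value $q^{w/2}$.

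If $X$ is a normal variety, then $0$ is not an eigenvalue, and the generalized eigenspaces of $f^*$ split the weight filtration of $H^j(X)$. If moreover $\bk=\C$, the mixed Hodge structure $H^j(X(\C),\Q)$ is a direct sum of pure Hodge structures.
\end{cor}

\begin{cor}\label{corpair}
Let $X$ and $f$ be as in Theorem \ref{thmmain}, and let $S\subsetneq X$ be a closed subset with $f(S)\subseteq S$. Then \eqref{eqmain} holds for the nonzero eigenvalues of $f^*$ on $\Gr_wH^j(X,S)=\Gr_wH^j_c(X\setminus S)$.
\end{cor}

The next two examples mark the limits of these statements.

\begin{exe}
Let $X$ be the nodal cubic obtained from $\P^1$ by gluing $0$ to $\infty$. Then $H^1(X)$ is a line of weight $0$. The maps $t\mapsto t^2$ and $t\mapsto t+t^{-1}$ induce $2$-polarized endomorphisms of $X$. The first acts on $H^1(X)$ by $1$, so $w$ cannot be replaced by $j$ in the lower bound. The second factors through $\P^1$ and acts by $0$.
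\end{exe}

\begin{exe}
Each of the two upper bounds in \eqref{eqmain} fails for the compactly supported cohomology of some finite endomorphism of a smooth quasi-projective surface. Here $NP_f$ is defined by the dynamical degrees of the rational map $f$.

The automorphism $(x,y)\mapsto(x^2y,xy)$ of $\G_m^2$ has dynamical degrees $1,\la,1$ with $\la=(3+\sqrt5)/2$. It has the eigenvalue $\la$ on $H^3_c$, while $NP_f(3)=\frac12\log\la$.

Next take a smooth projective elliptic surface with a section and with a fiber of multiplicative type. Let $U\to C$ be the family of its smooth fibers, and let $f$ be multiplication by $2$. The $H^1$ of the multiplicative fiber has weight $0$, so $W_0H^2_c(U)\neq0$. By the Leray spectral sequence this subspace comes from $H^1_c(C,R^1)$, where $f^*$ acts by $2$. But $NP_f(0)=0$.
\end{exe}

We do not treat rational maps, proper non-projective varieties, or general correspondences on singular varieties. We prove nothing about semisimplicity or integrality.

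\subsubsection{Historical notes}
For polarized endomorphisms of complex projective manifolds, the absolute values of the eigenvalues were found by Serre \cite{Serre}. Tate \cite{Tate} conjectured the same in all characteristics, and the case of Frobenius is Deligne's theorem \cite{WeilI}. For smooth varieties in positive characteristic, the comparison with dynamical degrees was developed by Esnault--Srinivas \cite{ES}, Truong \cite{Tru16}, Hu \cite{Hu24} and Hu--Truong \cite{HT}, and was settled for endomorphisms by Xie \cite{Xie}. Hu \cite{Hu25} has since deduced parity and symmetry properties of the eigenvalues.

For singular varieties, the closest earlier result that we know is due to Shuddhodan \cite{Shu}. He showed that the spectral radius of a self-map on the total cohomology of a proper scheme is attained in even degree. For polarized endomorphisms of normal complex varieties, Nakayama--Zhang \cite{NZ} treated $N^1(X)$ and $H^1(X,\sO_X)$.

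\subsection{A uniform estimate}
Xie's method is to bound the spectral radius of $f^tF^s$ on the total cohomology by degrees, where $F$ is the Frobenius, and then to let $s/t$ vary. We use this idea in Section \ref{subsecpolygon}. In \cite{Xie} the bound comes from writing a trace as an intersection number with the diagonal. On a singular variety there is no such formula, and Frobenius no longer separates the cohomological degrees. Our replacement is the following estimate.

\begin{thm}\label{thmuniform}
Let $X$ be a normal projective variety of dimension $d$ over $\overline{\F}_p$, and let $L$ be ample. There are a closed subset $B\subsetneq X$, totally invariant under every surjective endomorphism, and a constant $C$ with the following property.

Let $f_1,f_2$ be surjective endomorphisms and put $\Theta:=(f_1^*L+f_2^*L)^d$. Let $b\geq0$ be an integer such that $f_2^*I_B\subseteq(f_1^*I_B)^b$, where $I_B$ is the ideal sheaf of $B$. Then $f_1^*$ is invertible on $H_c^*(X\setminus B)$, and each eigenvalue $\la$ of $(f_1^*)^{-1}f_2^*$ on $\Gr_wH_c^j(X\setminus B)$ is algebraic, with
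$$|\la|\leq C\,\frac{\Theta\,(\log2\Theta)^{d+1}}{\deg f_1}\,(1+b)^{-(j-w)/2}.$$
\end{thm}

To prove it, we represent the operator by algebraic cycles on the boundary strata of fixed normal crossing pairs, in the spirit of the weight complexes of Gillet--Soul\'e \cite{GS} and Bondarko \cite{Bon}. The cycles come from an alteration over which we have no control, and the main difficulty is to bound their degrees. We do this in Section \ref{secpairs} by counting valuations. The formula for the cycles is modeled on Whitney forms, and the count is an algebraic substitute for the capacity estimates of pluripotential theory.

\subsection{Notations}
\begin{itemize}
\item A \emph{variety} is an integral separated scheme of finite type over a field. Line bundles are written additively. The pull-back $f^*I$ of an ideal sheaf is the inverse image ideal.
\item An \emph{snc pair} $(Y,D)$ is a smooth projective variety with a reduced simple normal crossing divisor $D=\sum D_i$, possibly empty. We put $D_I:=\bigcap_{i\in I}D_i$ and $D^{(a)}:=\bigsqcup_{|I|=a}D_I$. By de Jong's theorem \cite{dJ}, a projective variety with a proper closed subset has an alteration on which the preimage of that subset defines an snc pair.
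\item For a proper scheme, $W$ is defined by a smooth projective hypercover \cite{HodgeIII,dJ}. Over $\overline{\F}_p$, the space $\Gr_w$ is the part on which the $q$-Frobenius has eigenvalues of absolute value $q^{w/2}$ \cite{WeilII}.
\item For a surjective endomorphism $f$ of a projective variety, $f^*$ is injective on $N^1(X)\otimes\R$, hence bijective. The classes $L_n:=(f^*)^nL$ are nef for all $n\in\Z$. The map $f$ is finite, since $L=f^*L_{-1}$. By the projection formula,
\begin{equation}\label{eqnegative}
\lim_{n\to\infty}(L_{-n}^i\cdot L^{d-i})^{1/n}=1/\beta_i^-(f).
\end{equation}
\end{itemize}

\section{Correspondences between normal crossing pairs}\label{secpairs}

\subsection{Action on the weight spectral sequence}
Let $(Y,D)$ be an snc pair and $\jmath:Y\setminus D\to Y$ the inclusion. The sheaf $\jmath_!\Q_l$ has the resolution
$$\sK_Y:=\Big[\Q_{l,Y}\to\bigoplus_i\Q_{l,D_i}\,\epsilon_i\to\bigoplus_{i<i'}\Q_{l,D_i\cap D_{i'}}\,\epsilon_i\wedge\epsilon_{i'}\to\cdots\Big],$$
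whose differential is the wedge product with $\sum\epsilon_i$. Its stupid filtration gives a spectral sequence
\begin{equation}\label{eqss}
E_1^{a,w}=H^w(D^{(a)})\Longrightarrow H_c^{a+w}(Y\setminus D),\qquad E_\infty^{a,w}=\Gr_wH_c^{a+w}(Y\setminus D).
\end{equation}

Let $(Y',D')$ and $(V,E)$ be two more snc pairs, with $\dim V=\dim Y$. Let $\tilde h:V\to Y$ be a surjective morphism and $\tilde g:V\to Y'$ a morphism, with $E=\tilde h^{-1}(D)=\tilde g^{-1}(D')$ as sets. Write
$$\tilde h^*D_i=\sum_\nu x_{\nu i}E_\nu,\qquad \tilde g^*D'_k=\sum_\nu y_{\nu k}E_\nu,\qquad y_\nu:=\sum_ky_{\nu k}>0.$$
A \emph{stratum of codimension $a$} is an irreducible component $\sigma$ of $E^{(a)}$. Let $N(\sigma)$ be the set of the $a$ indices $\nu$ with $\sigma\subseteq E_\nu$. For $|I|=|J|=a$ put
\begin{gather*}
x_{\sigma,I}:=\det(x_{\nu i})_{\nu\in N(\sigma),\,i\in I},\qquad y_{\sigma,J}:=\det(y_{\nu k})_{\nu\in N(\sigma),\,k\in J},\\
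y_\sigma:=\prod_{\nu\in N(\sigma)}y_\nu.
\end{gather*}
If $x_{\sigma,I}\,y_{\sigma,J}\neq0$, then $(\tilde h,\tilde g)$ maps $\sigma$ into $D_I\times D'_J$.

\begin{lem}\label{lemformula}
The map $\tilde h_*\tilde g^*:H_c^*(Y'\setminus D')\to H_c^*(Y\setminus D)$ is induced by a morphism of the spectral sequences \eqref{eqss}. On $E_1$, the component $H^w(D'_J)\to H^w(D_I)$ of this morphism is the action of a cycle
$$\Gamma_{I,J}=\sum_\sigma\pm\frac{x_{\sigma,I}\,y_{\sigma,J}}{y_\sigma}\,(\tilde h,\tilde g)_*[\sigma],$$
where $\sigma$ runs over the strata of codimension $|I|=|J|$.
\end{lem}
\begin{proof}
Send $\epsilon_k$ to $\sum_\nu(y_{\nu k}/y_\nu)\,\epsilon_\nu$ and extend multiplicatively. Here we use the restriction maps $\Q_{l,\tilde g^{-1}(D'_k)}\to\Q_{l,E_\nu}$, which exist whenever $y_{\nu k}>0$. Since $\sum\epsilon_k$ is sent to $\sum\epsilon_\nu$, we get a map of complexes $\tilde g^{-1}\sK_{Y'}\to\sK_V$. It is the identity in degree $0$, so it induces $\tilde g^*$. Its component $H^w(D'_J)\to H^w(\sigma)$ is $(y_{\sigma,J}/y_\sigma)(\tilde g|_\sigma)^*$.

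The map $\tilde h_*$ is Poincar\'e dual to $\tilde h^*:H^*(Y\setminus D)\to H^*(V\setminus E)$. Up to a shift and a twist independent of $I$, the Verdier dual of $\Q_{l,D_I}[-a]$ is $\Q_{l,D_I}(-a)[-a]$. So duality turns the stupid filtration of $\sK_Y$ into the canonical filtration of $R\jmath_*\Q_l$. Hence \eqref{eqss} is dual to the Leray spectral sequence of $\jmath$, which is functorial for pull-back.

We have $R^a\jmath_*\Q_l=\bigoplus_{|I|=a}\Q_{l,D_I}(-a)$. The summand of $I$ is generated by the cup product of the Kummer classes of local equations of the $D_i$, $i\in I$. These Kummer classes pull back by the matrix $(x_{\nu i})$. So on the Leray spectral sequence $\tilde h^*$ has the components $\pm x_{\sigma,I}(\tilde h|_\sigma)^*$. Dualizing and composing with $\tilde g^*$ gives the formula.
\end{proof}

\subsection{The degree estimate}\label{subsecsetup}
We fix the following data over $\bk$.
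\begin{itemize}
\item An snc pair $(Y,D)$ of dimension $n$.
\item A closed subvariety $X'$ of $P:=\P^N$, a linear subspace $\Lambda=\{z_0=\dots=z_r=0\}$ not containing $X'$, and the subscheme $A:=X'\cap\Lambda$, with ideal $I_A$.
\item An alteration $\pi:Y'\to P$ such that $D':=\pi^{-1}(A)_{\rm red}$ gives an snc pair $(Y',D')$.
\item Very ample line bundles $H$ on $Y$ and $H'$ on $Y'$ such that all $H-D_i$ and all $H'-D'_k$ are globally generated.
\end{itemize}
In the rest of this section, $C$ denotes positive constants depending only on these data.

Let $G\subseteq\mathrm{GL}_{N+1}$ be the group of matrices whose last $N-r$ columns are those of the identity. It fixes $\Lambda$ pointwise and is transitive on $P\setminus\Lambda$. It is open in an affine space of dimension $n':=(r+1)(N+1)$. Let $\xi\in G(\bk(G))$ be the generic element, with first columns $\xi_0,\dots,\xi_r$. Let $\Omega$ be an algebraic closure of $\bk(G)$.

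Now let $Z$ be any projective variety with a \emph{finite} surjective morphism $h:Z\to Y$ and a morphism $g:Z\to X'$, such that $g^{-1}(A)=h^{-1}(D)$ as sets. The line bundle $L_Z:=h^*H+g^*\sO(1)$ is ample and globally generated. Put
$$\Delta:=(L_Z^n).$$
The action map $G\times Z\to P$ is dominant. So the base change of $\pi$ along $\xi g:Z_\Omega\to P_\Omega$ is generically finite and surjective. Altering a dominant component, we get an snc pair $(V,E)$ over $\Omega$ and morphisms
$$\rho:V\to Z_\Omega,\qquad \tilde h:=h\rho,\qquad \tilde g:V\to Y'_\Omega,\qquad \pi\tilde g=\xi g\rho.$$
Here $\rho$ is an alteration, of degree $\delta$ say, and $E=\tilde h^{-1}(D)=\tilde g^{-1}(D')$. For a stratum $\sigma$ of codimension $a$ put
$$\deg\sigma:=\big((\tilde h^*H+\tilde g^*H')^{n-a}\cdot\sigma\big).$$

\begin{pro}\label{prodegree}
Let $1\leq a\leq n$ and $|I|=|J|=a$. For $i\in I$, let $b_i\geq0$ be an integer with $g^*I_A\subseteq\sO_Z(-b_ih^*D_i)$. Then
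$$\sum_\sigma\frac{|x_{\sigma,I}\,y_{\sigma,J}|}{y_\sigma}\deg\sigma\ \leq\ C\,\delta\,\Delta\,(\log2\Delta)^n\prod_{i\in I}(1+b_i)^{-1/2}.$$
\end{pro}

We interpret the left side in terms of valuations. Choose a finite extension $K$ of $\bk(G)$, of degree $\kappa$ say, over which $V$, its strata and the maps above are defined. The field $\sF:=K(V)$ has degree $\kappa\delta$ over $\bk(G\times Z)$. For a stratum $\sigma$ of codimension $a$ let
$$\Sigma_\sigma:=\Big\{u\in\R_{>0}^{N(\sigma)}\ \Big|\ \sum_\nu y_\nu u_\nu\leq1\Big\},\qquad \mathrm{vol}(\Sigma_\sigma)=\frac1{a!\,y_\sigma}.$$
Define linear maps $u\mapsto x(u)\in\R^I$ and $u\mapsto y(u)\in\R^J$ by
$$x_i(u):=\sum_\nu x_{\nu i}u_\nu,\qquad y_k(u):=\sum_\nu y_{\nu k}u_\nu.$$
Their determinants are $x_{\sigma,I}$ and $y_{\sigma,J}$.

Suppose that $u\in\Sigma_\sigma$ has $\Q$-linearly independent entries. Let $v=v_{\sigma,u}$ be the monomial valuation of $\sF$, centered at the generic point of $\sigma$, that gives the value $u_\nu$ to a local equation of $E_\nu$. It is trivial on $K$, its value group is $\bigoplus\Z u_\nu$, and its residue field is $K(\sigma)$. We have $v(\tilde h^*D_i)=x_i(u)$, $v(\tilde g^*D'_k)=y_k(u)$ and $v(\tilde g^*D')\leq1$.

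Fix $C_0\geq1$ with $\sO_{Y'}(-C_0D')\subseteq\pi^*I_A$. Since $\xi$ preserves $A$ and $g$ maps into $X'$, we have $\tilde g^*\pi^*I_A=\rho^*g^*I_A=\rho^*g^*I_\Lambda$. Therefore
\begin{equation}\label{eqbounded}
v(\rho^*g^*I_\Lambda)\leq C_0,\qquad b_i\,x_i(u)\leq C_0\quad(i\in I).
\end{equation}

\begin{lem}\label{lemcount}
Let $\sS$ be a finite set of such valuations $v_{\sigma,u}$, all with $\deg\sigma>0$.
\begin{enumerate}
\item[(i)] Suppose that all members of $\sS$ have $x_{\sigma,I}\neq0$ and have the same $x(u)$. Then $\sum_{\sS}|x_{\sigma,I}|\deg\sigma\leq C\delta\Delta$.
\item[(ii)] Let $\be\in\Z_{\geq0}^I$ and $|\be|:=\sum e_i$. Suppose that all members of $\sS$ have $y_{\sigma,J}\neq0$, have the same $y(u)$, and satisfy $x_i(u)\geq2^{e_i}-1$ for all $i\in I$. Then $\sum_{\sS}|y_{\sigma,J}|\deg\sigma\leq C\delta\Delta\,2^{-|\be|}$. If moreover $\sS\neq\emptyset$, then $2^{|\be|}\leq C\Delta$.
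\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prodegree}, assuming Lemma \ref{lemcount}]
We sum only over the strata with $x_{\sigma,I}\,y_{\sigma,J}\deg\sigma\neq0$. For $\be\in\Z_{\geq0}^I$ put
$$Q_\be:=\prod_{i\in I}[2^{e_i}-1,\,2^{e_i+1}-1),\qquad \Sigma_{\sigma,\be}:=\{u\in\Sigma_\sigma\mid x(u)\in Q_\be\}.$$
The sum to be bounded equals
$$a!\sum_\be\sum_\sigma|x_{\sigma,I}\,y_{\sigma,J}|\deg\sigma\cdot\mathrm{vol}(\Sigma_{\sigma,\be}).$$
Almost every $u$ has $\Q$-linearly independent entries. By \eqref{eqbounded}, up to null sets all the $x(\Sigma_{\sigma,\be})$ lie in one box of volume at most $C2^{|\be|}\prod(1+b_i)^{-1}$. A change of variables and Lemma \ref{lemcount}(i) give
\begin{align*}
\sum_\sigma x_{\sigma,I}^2\deg\sigma\cdot\mathrm{vol}(\Sigma_{\sigma,\be})&=\int\sum_{\sigma:\ x\in x(\Sigma_{\sigma,\be})}|x_{\sigma,I}|\deg\sigma\ dx\\
&\leq C\delta\Delta\,2^{|\be|}\prod_{i\in I}(1+b_i)^{-1}.
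\end{align*}
Likewise $y(\Sigma_\sigma)\subseteq[0,1]^J$, so Lemma \ref{lemcount}(ii) gives
$$\sum_\sigma y_{\sigma,J}^2\deg\sigma\cdot\mathrm{vol}(\Sigma_{\sigma,\be})\leq C\delta\Delta\,2^{-|\be|}.$$
By the Cauchy--Schwarz inequality, each $\be$ contributes at most $C\delta\Delta\prod(1+b_i)^{-1/2}$. By the last assertion of Lemma \ref{lemcount}, at most $C(\log2\Delta)^n$ values of $\be$ contribute.
\end{proof}

\subsection{Counting valuations}
To prove Lemma \ref{lemcount}, we build a large space of functions that is separated by the valuations in $\sS$. We then show that it lies in a space with few generators.

\begin{proof}[Proof of Lemma \ref{lemcount}]
We may assume $\sS\neq\emptyset$. We prove (ii), and indicate the changes for (i) at the end. Below $m$ is an integer tending to infinity. The terms $O(1)$ and the integers $c,c'$ may depend on everything except $m$.

Choose general sections $s\in H^0(Y,H)$ and $s'\in H^0(Y',H')$, and a general linear form $\ell$ on $P$, all over $\bk$. Their pull-backs by $\tilde h$, $\tilde g$, $g\rho$ and $\pi\tilde g$ do not vanish at the centers of the members of $\sS$. Consider the vectors $\zeta,\zeta'\in\sF^{N+1}$ with entries
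$$\zeta_i:=(g\rho)^*(z_i/\ell),\qquad\zeta_i':=(\pi\tilde g)^*(z_i/\ell).$$
Then $\xi\zeta=\mu\zeta'$, where $\mu:=\ell(\xi\zeta)$. Every $v\in\sS$ is nonnegative on $\mu$ and on the entries of $\zeta$ and $\zeta'$. By \eqref{eqbounded}, $\min_{i\leq r}v(\zeta_i)\leq C_0$. After dividing $\sS$ into $r+1$ parts and permuting $z_0,\dots,z_r$, we may assume that
$$v(\zeta_0)\leq C_0\quad\text{for all }v\in\sS.$$

\medskip
\emph{Step 1: a large space of functions.}
Choose $n$ sections of $H\boxtimes H'$ over $\bk$ as follows. For each $k\in J$, take a general section vanishing on $Y\times D'_k$. Then take $n-a$ general sections. Divide these by $s\otimes s'$ and pull them back to $V$. Together with the entries of $\xi_0,\dots,\xi_r$, this gives functions $\phi_1,\dots,\phi_{n+n'}\in\sF$.

Let $v=v_{\sigma,u}\in\sS$. The values of $v$ on the first $a$ functions are the $y_k(u)$, which are $\Q$-linearly independent. The next $n-a$ functions restrict to a morphism $\sigma\to\P_K^{n-a}$ of degree $\deg\sigma>0$. Hence the $\phi$'s are algebraically independent over $\bk$, and $\sF$ is finite over $\sF_0:=\bk(\phi)$. Moreover $v$ restricts on $\sF_0$ to the monomial valuation $v_0$ with weights $(y(u),0,\dots,0)$, and $v_0$ is the same for all $v\in\sS$. The ramification index of $v$ over $v_0$ is $|y_{\sigma,J}|$, and the residue degree is $\kappa\deg\sigma$.

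Thus the product of the completions of $\sF$ at the $v\in\sS$ is a finite-dimensional vector space over the completion $\widehat{\sF}_0$, of dimension at least
$$\mathcal N:=\kappa\sum_\sS|y_{\sigma,J}|\deg\sigma.$$
By weak approximation this space is spanned by $\sF$. Choose $w_1,\dots,w_{\mathcal N}\in\sF$ that are linearly independent in it, and put
$$M_m:=\Big\{\sum_{i}p_i(\phi)\,w_i\ \Big|\ p_i\text{ a polynomial over $\bk$ of degree}\leq m\Big\}.$$
Then
\begin{equation}\label{eqlower}
\dim_\bk M_m\geq\mathcal N\,m^{n+n'}/(n+n')!.
\end{equation}
Since all $y_k(u)\leq1$, a nonzero polynomial of degree at most $m$ has $v_0\leq m$. All norms on a finite-dimensional space over a complete valued field are equivalent. It follows that
\begin{equation}\label{eqseparate}
\min_{v\in\sS}v(\theta)\leq m+O(1)\quad\text{for all nonzero }\theta\in M_m.
\end{equation}

\medskip
\emph{Step 2: functions on $Z$.}
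Let $t_0:=h^*s\otimes g^*\ell\in H^0(Z,L_Z)$. Number the elements of $I$ as $1,\dots,a$. For $i\in I$, let $t_i$ be a general section of $L_Z$ vanishing on $h^*D_i$. Let $t_{a+1},\dots,t_n$ be general sections of $L_Z$.

The bundles $L_Z-h^*D_i$ are globally generated. Because $h$ is finite, $h^{-1}(D_{I'})$ has dimension at most $n-|I'|$ for each $I'\subseteq I$. So $t_0,\dots,t_n$ have no common zero, and they define a finite morphism $Z\to\P^n$ of degree $\Delta$. Put $T_i:=t_i/t_0$. For $v\in\sS$ we have $v(T_i)\geq0$ for all $i$, and
$$v(T_i)\geq2^{e_i}-1\quad(i\in I).$$

Let $R_m:=H^0(Z,mL_Z)/t_0^m\subseteq\bk(Z)$. The section ring of $L_Z$ is a finite module of rank $\Delta$ over $\bk[t_0,\dots,t_n]$. Express its generators in a basis of $\bk(Z)$ over $\bk(T)$ and clear denominators. This gives a basis $\omega_1,\dots,\omega_\Delta$ and an integer $c'$ such that
\begin{equation}\label{eqnoether}
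R_m\subseteq\sum_{i=1}^\Delta\bk[T]_{\leq m+c'}\,\omega_i\quad\text{for all }m.
\end{equation}

\medskip
\emph{Step 3: a spanning set.}
Let $W_m\subseteq\sF$ be the $\bk$-span of all products of
\begin{itemize}
\item a monomial of degree at most $m$ in $\mu$ and the entries of $\xi_1,\dots,\xi_r$, and
\item a function $\tilde g^*\big(s''/(s'\otimes\pi^*\ell)^m\big)$ with $s''\in H^0\big(Y',m(H'+\pi^*\sO(1))\big)$.
\end{itemize}
Every $v\in\sS$ is nonnegative on $W_m$, and
$$\dim_\bk W_m\leq Cm^{1+r(N+1)}m^N=Cm^{n'}.$$
Put $F_m:=\zeta_0^{-m}R_{2m}W_m$, a product of subspaces being the span of the products. Then $F_mF_{m'}\subseteq F_{m+m'}$. Since the $\zeta_i$ lie in $R_1$, we have $1\in R_1W_1\subseteq F_1$.

The first $n$ functions $\phi$ lie in $R_1W_1$ by the K\"unneth formula, and so do the entries of $\xi_1,\dots,\xi_r$. The relation $\xi\zeta=\mu\zeta'$ reads
$$\xi_0=\zeta_0^{-1}\Big(\mu\zeta'-\sum_{i=1}^r\zeta_i\xi_i-(0,\dots,0,\zeta_{r+1},\dots,\zeta_N)\Big).$$
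So the entries of $\xi_0$ lie in $F_1$. Hence all the $\phi$'s lie in $F_1$.

The ring $\bigcup F_m$ contains the entries of $\xi$ and all $R_m$, and these generate the field $\bk(G\times Z)$. After clearing denominators, there is therefore a basis $\omega'_1,\dots,\omega'_{\kappa\delta}$ of $\sF$ over $\bk(G\times Z)$ and an integer $c$ such that all $w_i$ lie in $\sum_kF_c\,\omega'_k$. Thus $M_m\subseteq\sum_kF_{m+c}\,\omega'_k$. By \eqref{eqnoether}, for large $m$ the space $M_m$ lies in the span of the elements
\begin{equation}\label{eqspan}
\zeta_0^{-m-c}\;T_1^{p_1}\cdots T_n^{p_n}\;\chi\;\omega_i\,\omega'_k,
\end{equation}
where $\sum p_j\leq3m$, $\chi$ runs over a basis of $W_{m+c}$, $i\leq\Delta$ and $k\leq\kappa\delta$.

\medskip
\emph{Step 4: the count.}
Suppose that $p_j(2^{e_j}-1)\geq(C_0+2)m$ for some $j\in I$. Then every $v\in\sS$ is at least $2m-O(1)$ on the element \eqref{eqspan}. By \eqref{eqseparate}, for large $m$ the span of all such elements meets $M_m$ only in $0$.

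The remaining elements \eqref{eqspan} satisfy $p_j2^{e_j}\leq(C_0+5)m$ for all $j\in I$. Counting them gives
$$\dim_\bk M_m\leq C\,\kappa\delta\,\Delta\,2^{-|\be|}\,m^{n+n'}$$
for large $m$. Comparing with \eqref{eqlower} proves the first assertion of (ii).

For the second assertion, repeat the argument with the space $\bk[\phi]_{\leq m}\subseteq F_m$ in place of $M_m$. The $\omega'_k$ are then not needed, and we get $1\leq C\Delta2^{-|\be|}$.

For (i), use in Step 1 sections vanishing on the $D_i\times Y'$, $i\in I$. The ramification indices become $|x_{\sigma,I}|$. In Step 4 simply count all the elements \eqref{eqspan}; inequality \eqref{eqseparate} is not needed.
\end{proof}

\section{Cohomological and numerical eigenvalues}
In Sections \ref{subsecopen} and \ref{subsecuniform} we take $\bk=\overline{\F}_p$.

\subsection{A totally invariant open subset}\label{subsecopen}
The singular locus of a variety need not be invariant under an endomorphism. We replace it by the locus where Poincar\'e duality fails motivically.

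For $S$ separated and of finite type over $\bk$, with structure map $a_S$, let $DM(S)$ be the category of constructible Beilinson motives. Put $\hc(S):=a_{S!}\one_S$. If $S$ is a variety of dimension $d$, put $\omega_S:=a_S^!\one(-d)[-2d]$. We use the following results of Cisinski and D\'eglise \cite[\S3.3, \S14, \S15.2]{CD19}, \cite[\S7.2]{CD16}.

\begin{fact}\label{factmot}\
\begin{enumerate}
\item[(i)] The categories $DM(S)$ have the six operations and localization triangles. Pull-back along an \'etale cover is conservative. For smooth $S$ we have $\omega_S\cong\one_S$. The functor $\underline{\Hom}(-,\omega_S)$ is a duality, and it commutes with proper push-forward between varieties of the same dimension.
\item[(ii)] For a variety $S$ we have $\End(\one_S)=\Q$. If $\phi:S'\to S$ is a finite surjective morphism of varieties and $S$ is normal, then $\one_S\to\phi_*\one_{S'}$ is a split monomorphism.
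\item[(iii)] For smooth projective varieties $S$ and $S'$, the group $\Hom(\hc(S),\hc(S')[i])$ vanishes if $i>0$. For $i=0$ it is $\mathrm{CH}^{\dim S}(S\times S')\otimes\Q$.
\item[(iv)] There is an $l$-adic realization commuting with the six operations, under which cycles act in the usual way.
\end{enumerate}
\end{fact}

\begin{lem}\label{lemtower}
Let $(Y,D)$ and $(Y',D')$ be snc pairs. The realization of any morphism $\hc(Y\setminus D)\to\hc(Y'\setminus D')$ is induced by a morphism of the spectral sequences \eqref{eqss} which is given on $E_1$ by algebraic correspondences.
\end{lem}
\begin{proof}
This is the standard functoriality of weight spectral sequences \cite{Bon}. The tensor product of the localization triangles of the $D_i$ gives a tower for $\jmath_!\one$ with layers $\one_{D^{(a)}}[-a]$. Its realization is the stupid filtration of $\sK_Y$. So $M:=\hc(Y\setminus D)$ has a finite tower $\cdots\to M^{\geq1}\to M^{\geq0}=M$ with layers $\hc(D^{(a)})[-a]$, whose realization gives \eqref{eqss}. The same holds for $M':=\hc(Y'\setminus D')$.

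By Fact \ref{factmot}(iii), there is no nonzero morphism from $M^{\geq a+1}$ to the $a$-th layer of $M'$. So a morphism $M^{\geq a}\to M'^{\geq a}$ extends to a morphism of the triangles defining the $a$-th layers. By induction we get a morphism of towers. On the layers it is given by cycles, again by Fact \ref{factmot}(iii).
\end{proof}

\begin{lem}\label{lemopen}
Every normal projective variety $X$ has a dense open subset $U$ with the following properties.
\begin{enumerate}
\item[(i)] $f^{-1}(U)=U$ for every surjective endomorphism $f$ of $X$.
\item[(ii)] For every alteration $\varphi:\tilde X\to X$ with $\tilde X$ smooth, the morphism $\hc(U)\to\hc(\varphi^{-1}(U))$ is a split monomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
An alteration $\varphi$ as in (ii) defines a morphism
$$\psi_\varphi:\one_X\to\varphi_*\one_{\tilde X}\cong\varphi_*\omega_{\tilde X}\to\omega_X.$$
Over the smooth locus of $X$, its realization is multiplication by $\deg\varphi$. Fix one such morphism $\psi$, and let $U$ be the largest open subset on which $\psi$ is invertible. By Fact \ref{factmot}(ii), $U$ contains the smooth locus. For any $\varphi$, the endomorphism $\psi^{-1}\psi_\varphi$ of $\one_U$ is a nonzero scalar. Hence $\one\to\varphi_*\one$ splits over $U$, which gives (ii).

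Next we show that $f(U)\subseteq U$. Let $x\in U$ be a closed point. Since $f$ is finite, there are a connected \'etale neighborhood $N$ of $f(x)$ and a connected component $N'$ of $X\times_{f,X}N$ whose only point over the marked point of $N$ lies over $x$. After shrinking $N$, we may assume that $N'$ maps into $U$. The map $\phi:N'\to N$ is a finite surjective morphism of normal varieties.

By Fact \ref{factmot}(ii), $\one_N$ is a direct summand of $\phi_*\one_{N'}$. By duality, $\omega_N$ is a direct summand of $\phi_*\omega_{N'}$, and $\phi_*\omega_{N'}\cong\phi_*\one_{N'}$. Let $\theta$ be the resulting composite $\omega_N\to\phi_*\one_{N'}\to\one_N$.

On a dense smooth open subset of $N$, the realization of $\phi_*\one_{N'}$ is a permutation local system with transitive monodromy. It contains the constant sheaf exactly once, so the realization of $\theta$ is an isomorphism there. Hence $\theta\psi\in\End(\one_N)=\Q$ and $\psi\theta\in\End(\omega_N)=\Q$ are both nonzero. So $\psi$ is invertible on $N$, and $f(x)\in U$.

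Thus the open sets $f^{-n}(U)$ increase with $n$, and they stabilize. As $f$ is surjective, $f^{-n-1}(U)=f^{-n}(U)$ implies $f^{-1}(U)=U$.
\end{proof}

\subsection{The uniform estimate}\label{subsecuniform}
\begin{proof}[Proof of Theorem \ref{thmuniform}]
Take $U$ as in Lemma \ref{lemopen} and put $B:=X\setminus U$. By Fact \ref{factmot}(ii), $f_1^*$ is injective on $H_c^*(U)$, hence bijective. Put $T:=(f_1^*)^{-1}f_2^*$. In this proof, constants $C$ do not depend on $f_1$, $f_2$ or $b$.

\medskip
\emph{Step 1: the fixed data.}
Let
$$X':=X\times\P^1,\qquad A:=(B\times\P^1)\cup(X\times\{0,\infty\}),$$
so that $X'\setminus A=U\times\G_m$. Embed $X'$ in $P=\P^N$ by a multiple of $L\boxtimes\sO(1)$ so large that $A=X'\cap\Lambda$ for a linear subspace $\Lambda$. Choose an alteration $\varphi:\tilde X\to X$ such that the preimage of $B$ gives an snc pair. Let $Y:=\tilde X\times\P^1$, and let $D\subseteq Y$ be the reduced preimage of $A$. Choose $\pi:Y'\to P$, $H$ and $H'$ as in Section \ref{subsecsetup}. Here $n=d+1$.

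Let $\partial:\hc(U)[-1]\to\hc(U\times\G_m)$ be the boundary map for $U\times\{0\}\subseteq U\times\A^1$. It is a split monomorphism, because the restriction $\hc(\A^1)=\one(-1)[-2]\to\one$ is zero. By Lemma \ref{lemopen}(ii), the composite
$$\mathsf i:=(\varphi\times\id)^*\circ\partial:\ \hc(U)[-1]\to\hc(Y\setminus D)$$
has a left inverse $\mathsf r$.

The subset $U\times\{0\}$ is open in $A$. Extension by zero, followed by the boundary map for $A\subseteq P$, gives
$$\mathsf s:\ \hc(U)[-1]\to\hc(A)[-1]\to\hc(P\setminus A).$$
The restriction of $\mathsf s$ to $X'\setminus A$ is $\partial$. Put
$$\mathsf u:=\pi^*\circ\mathsf s\circ\mathsf r:\ \hc(Y\setminus D)\to\hc(Y'\setminus D').$$
By Lemma \ref{lemtower}, we may fix a morphism of spectral sequences inducing $\mathsf u$, given on $E_1^{a,*}$ by an algebraic correspondence $\mathsf u_a$.

\medskip
\emph{Step 2: representing $T$ by cycles.}
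Let $Z_0$ be a reduced irreducible component of $\tilde X\times_{X,f_1}X$ that dominates $\tilde X$. Its projections $h_0:Z_0\to\tilde X$ and $\varphi_0:Z_0\to X$ satisfy $\varphi h_0=f_1\varphi_0$. The map $h_0$ is finite of degree at most $\deg f_1$. Put
$$Z:=Z_0\times\P^1,\qquad h:=h_0\times\id,\qquad g:=(f_2\varphi_0)\times\id.$$
Since $B$ is totally invariant, $g^{-1}(A)=h^{-1}(D)$. Choose $V,\rho,\tilde h,\tilde g$ over $\Omega$ as in Section \ref{subsecsetup}. Extending the base field to $\Omega$ does not change the cohomology.

Let $\gamma\in H^j_c(U)$. The class $\mathsf s\gamma$ is the boundary of a class on $A$, and $\xi$ is the identity on $A$. So $\xi^*\mathsf s\gamma=\mathsf s\gamma$. Also $\varphi_0^*f_2^*\gamma=\varphi_0^*f_1^*T\gamma=h_0^*\varphi^*T\gamma$. Therefore
$$\tilde g^*\mathsf u\,\mathsf i\gamma=\tilde g^*\pi^*\mathsf s\gamma=\rho^*g^*\xi^*\mathsf s\gamma=\rho^*g^*\partial\gamma=\tilde h^*\mathsf i\,T\gamma.$$
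Hence the operator $\Phi:=(\delta\deg h)^{-1}\,\tilde h_*\tilde g^*\mathsf u$ satisfies $\Phi\,\mathsf i=\mathsf i\,T$.

The map $\mathsf i$ is injective and preserves weights. So $\la$ is an eigenvalue of $\Phi$ on $\Gr_wH_c^{j+1}(Y\setminus D)=E_\infty^{a,w}$, where $a:=j+1-w\geq1$. This space is a subquotient of $E_1^{a,w}$. By Lemma \ref{lemformula}, $\la$ is thus an eigenvalue of $\Gamma\circ\mathsf u_a$ on $H^w(D^{(a)})$, where
$$\Gamma:=(\delta\deg h)^{-1}\sum_{|I|=|J|=a}\Gamma_{I,J}.$$

\medskip
\emph{Step 3: from cycles to eigenvalues.}
The K\"unneth projectors of $D^{(a)}$ are algebraic, by Katz--Messing \cite{KM}. So the trace of $(\Gamma\circ\mathsf u_a)^k$ on $H^w(D^{(a)})$ is an intersection number. It is a rational number, and it is a fixed homogeneous polynomial of degree $k$ in the numerical class of $\Gamma$. By Newton's identities, the characteristic polynomial of $\Gamma\circ\mathsf u_a$ has rational coefficients and its roots are bounded by $C\|\Gamma\|$. Here $\|\cdot\|$ is a fixed norm on the finite-dimensional space of real numerical classes on $(D^{(a)}\times D'^{(a)})_\Omega$. In particular $\la$ is algebraic.

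The norm of an effective cycle is at most a constant times its degree \cite[\S3.3]{Dang}, so we may use Proposition \ref{prodegree}. If $D_i$ lies over $B$, we can take $b_i=b$. Indeed, omitting pull-backs from $Z_0$ to $Z$,
$$g^*I_A\subseteq\varphi_0^*f_2^*I_B\subseteq(\varphi_0^*f_1^*I_B)^b=(h_0^*\varphi^*I_B)^b\subseteq\sO_Z(-bh^*D_i).$$
For the two remaining components $\tilde X\times\{0\}$ and $\tilde X\times\{\infty\}$ we take $b_i=0$. They are disjoint, so if $D_I\neq\emptyset$ then $I$ contains at most one of them. We get
\begin{equation}\label{eqalmost}
|\la|\leq C\,\frac{\Delta}{\deg h}\,(\log2\Delta)^{d+1}\,(1+b)^{-(j-w)/2}.
\end{equation}

It remains to bound $\Delta$. The numerical class $M:=(f_1^*)^{-1}f_2^*L$ is nef, and $\varphi_0^*f_2^*L\equiv h_0^*\varphi^*M$. So $L_Z$ is numerically equivalent to $h^*\big(H+c\,(\varphi^*M\boxtimes\sO(1))\big)$ for a fixed $c$. Since $\varphi^*L\boxtimes\sO(1)$ is big, some multiple of it minus $H$ is effective. The top self-intersection of nef classes is monotone under adding pseudo-effective classes. Therefore
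$$\frac{\Delta}{\deg h}\leq C\big(\varphi^*(L+M)\boxtimes\sO(1)\big)^{d+1}\leq C(L+M)^d=\frac{C\,\Theta}{\deg f_1}.$$
As $\deg h\leq\deg f_1$, we also have $\Delta\leq C\Theta$. The theorem now follows from \eqref{eqalmost}.
\end{proof}

\subsection{Cohomological and numerical polygons}\label{subsecpolygon}
\begin{defi}
Let $f$ be a surjective endomorphism of a projective variety $X$. A triple $(j,w,\la)$ is \emph{controlled by} $(X,f)$ if $0\leq w\leq j\leq2\dim X$, the number $\la$ is nonzero and algebraic, and \eqref{eqmain} holds.
\end{defi}
This condition does not change if we replace $f$ and $\la$ by $f^m$ and $\la^m$.

\begin{cor}\label{coropen}
Let $X$ be a normal projective variety over $\overline{\F}_p$, let $U$ be as in Lemma \ref{lemopen}, and let $f$ be a surjective endomorphism. For every eigenvalue $\la$ of $f^*$ on $\Gr_wH_c^j(U)$, the triple $(j,w,\la)$ is controlled by $(X,f)$.
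\end{cor}
\begin{proof}
By Theorem \ref{thmuniform}, $\la$ is nonzero and algebraic. We now follow Xie's use of Frobenius. Choose $\F_q$ over which $X,f,L,B$ are defined, and let $F$ be the $q$-Frobenius endomorphism. It commutes with $f$ and satisfies $F^*L=qL$. Choose a common eigenvector in $\Gr_wH_c^j(U)\otimes\overline{\Q}_l$ on which $f^*$ acts by $\la$. The eigenvalue of $F^*$ on it has absolute value $q^{w/2}$.

Let $s,t\in\Z$ with $t\neq0$. Write $s=s^+-s^-$ and $t=t^+-t^-$ for the decompositions into positive and negative parts. Apply Theorem \ref{thmuniform} with $b=0$ to
$$f_1=(f^{t^-}F^{s^-})^n,\qquad f_2=(f^{t^+}F^{s^+})^n.$$
Here $\log\Theta=O(n)$ and $\Theta/\deg f_1=(L+q^{ns}L_{nt})^d$. Take $n$-th roots, let $n\to\infty$, and use \eqref{eqnegative} when $t<0$. This gives
\begin{align}
|\la|^tq^{sw/2}&\leq\max_i\ \beta_i(f)^tq^{si}\qquad(t>0),\label{eqpos}\\
|\la|^tq^{sw/2}&\leq\max_i\ \beta_i^-(f)^tq^{si}\qquad(t<0).\label{eqneg}
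\end{align}
By concavity, for $x\in[0,2d]$,
$$NP_f(x)=\inf_{\theta\in\R}\ \max_i\ \big(\log\beta_i(f)+\theta\,(i-x/2)\big).$$
The numbers $\theta=(s/|t|)\log q$ are dense in $\R$. So \eqref{eqpos} gives $\log|\la|\leq NP_f(w)$. The function $-NP_f^-$ is also concave, and in the same way \eqref{eqneg} gives $\log|\la|\geq NP_f^-(w)$.

Finally, \eqref{eqpos} remains true with $j$ in place of $w$. For $s\leq0$ this holds because $w\leq j$. For $s>0$ we have $f_1=\id$ and $f_2^*I_B\subseteq I_B^{q^{ns}}$, so we may apply Theorem \ref{thmuniform} with $b=q^{ns}$. Hence $\log|\la|\leq NP_f(j)$.
\end{proof}

The next lemma holds over any algebraically closed field. For similar inequalities see \cite[Proposition 3.2]{JSXZ} and \cite[Lemma 2.3]{MW}.

\begin{lem}\label{lemsub}
Let $\iota:S\to X$ be a finite morphism of projective varieties, equivariant for surjective endomorphisms $f_S$ and $f$. Let $c:=\dim X-\dim S$. If $(j,w,\la)$ is controlled by $(S,f_S)$, then it is controlled by $(X,f)$. If $c\geq1$, then $(j+1,w,\la)$ is also controlled by $(X,f)$.
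\end{lem}
\begin{proof}
Replacing $S$ by its image does not change its polygons, so assume $S\subseteq X$. After replacing $L$ by a multiple, $S$ is an irreducible component of a proper intersection of $c$ members of $|L|$. For $n\geq0$, the map $f^n$ is finite and $f^n(S)=S$. So $S$ is also a component of the proper intersection of their pull-backs by $f^n$. Since all the $L_n$ are nef, for $0\leq i\leq d-c$ we get
\begin{align*}
(L_n^i\cdot L^{d-c-i}\cdot S)&\leq(L_n^i\cdot L^{d-i})&&(n\in\Z),\\
(L_n^i\cdot L^{d-c-i}\cdot S)&\leq(L_n^{i+c}\cdot L^{d-c-i})&&(n\geq0).
\end{align*}
Letting $n\to\pm\infty$ gives, for $x\in[0,2(d-c)]$,
$$NP^-_{f_S}(x)\geq NP_f^-(x),\qquad NP_{f_S}(x)\leq\min\{NP_f(x),NP_f(x+2c)\}.$$
If $c\geq1$, the last minimum is at most $NP_f(x+1)$ by concavity.
\end{proof}

\subsection{Case of arbitrary projective schemes}
Let $\bk$ again be any algebraically closed field, and let $f$ be any endomorphism of a projective scheme $X$. The closed sets $f^n(X)$ stabilize to a reduced subscheme $X_\infty$. The map $f$ is surjective on $X_\infty$ and permutes its irreducible components. Choose $m\geq1$ such that $f^m$ maps each of these components onto itself.

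\begin{thm}\label{thmgeneral}
Let $\la$ be a nonzero eigenvalue of $f^*$ on $\Gr_wH^j(X)$. Then $(j,w,\la^m)$ is controlled by $(X_1,f^m)$ for some irreducible component $X_1$ of $X_\infty$.
\end{thm}
\begin{proof}
A power of $f$ maps $X_{\rm red}$ into $X_\infty$. So the nonzero eigenvalues for $X$ and for $X_\infty$ are the same in each degree and weight. We may thus assume that $X=X_\infty$ and $m=1$.

Spread out $X$, its components, $f$, $L$ and a sufficiently long truncation of a smooth projective hypercover over a finitely generated subring of $\bk$. After localizing this ring, we may assume the following. The components are flat with geometrically integral fibers, $f$ is finite, and the cohomology sheaves and their weight filtrations are lisse and commute with base change. Specializing to a closed point then preserves the eigenvalues on each $\Gr_wH^j$, and all the intersection numbers defining the polygons. So we may assume $\bk=\overline{\F}_p$. All the exact sequences below commute with $f^*$ and with a power of Frobenius.

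We use induction on $\dim X$. The induction hypothesis and Lemma \ref{lemsub} give:
\begin{itemize}
\item[$(*)$] Let $S$ be a projective scheme with an endomorphism, and let $S\to X$ be a finite equivariant morphism with nowhere dense image. If $\la'$ is a nonzero eigenvalue on $\Gr_wH^{j'}(S)$, then both $(j',w,\la')$ and $(j'+1,w,\la')$ are controlled by some component of $X$.
\end{itemize}

Let $\nu:X^\nu\to X$ be the normalization. The map $f$ lifts to $X^\nu$ and preserves each component. Put $\sQ:=\nu_*\Q_l/\Q_l$. There is an exact sequence
$$H^{j-1}(X,\sQ)\to H^j(X)\to H^j(X^\nu),$$
so $\la$ occurs in weight $w$ in one of the two outer terms.

Suppose first that it occurs in $H^j(X_1^\nu)$ for a component $X_1$ of $X$. Write $X_1^\nu=U\sqcup B$ as in Lemma \ref{lemopen}. Then $\la$ occurs in weight $w$ in $H_c^j(U)$ or in $H^j(B)$. We conclude by Corollary \ref{coropen} or by $(*)$.

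Suppose now that it occurs in $H^{j-1}(X,\sQ)$. Let $S_0\subseteq X$ be a nowhere dense closed subset outside which $\nu$ is an isomorphism. Put $S:=\bigcap_{i\geq0}f^{-i}(S_0)$. Then $f(S)\subseteq S$, and $S=\bigcap_{i\leq k}f^{-i}(S_0)$ for some $k$.

The natural map $f^*\sQ\to\sQ$ restricts to the subsheaf $\sQ':=\ker(\sQ\to\sQ|_S)$. Its $k$-th iterate $(f^k)^*\sQ'\to\sQ'$ is zero. Indeed, at a point $x\in S$ the target stalk is zero. At a point $x\notin S$ the map factors through each stalk $\sQ_{f^i(x)}$ with $0\leq i\leq k$, and one of these vanishes.

So $f^*$ is nilpotent on $H^*(X,\sQ')$, and $\la$ occurs in weight $w$ in $H^{j-1}(S,\sQ)$. The exact sequence
$$H^{j-1}(\nu^{-1}(S))\to H^{j-1}(S,\sQ)\to H^j(S)$$
and $(*)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The first assertion is the irreducible case of Theorem \ref{thmgeneral}. For the second, consider the sequence $u_n:=(L_n^i\cdot L^{d-i})$, $n\in\Z$. By the Jordan decomposition of $f^*$ on $N^1(X)\otimes\C$, it is a finite sum $\sum_\la P_\la(n)\la^n$, with distinct $\la\in\C^*$ and nonzero polynomials $P_\la$. Its growth as $n\to\pm\infty$ shows that $\max|\la|=\beta_i(f)$ and $\min|\la|=\beta_i^-(f)$.

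For $n\geq0$, the number $u_n$ is the value on $(f^*)^nc_1(L)^i$ of the linear form
$$H^{2i}(X)\to H^{2d}(X)\cong\Q_l,\qquad\gamma\mapsto\gamma\cup c_1(L)^{d-i}.$$
This form vanishes on $W_{2i-1}$, because $H^{2d}(X)$ is pure of weight $2d$. So the characteristic polynomial of $f^*$ on $\Gr_{2i}H^{2i}(X)$ gives a linear recurrence for $(u_n)_{n\geq0}$. Hence every $\la$ in the sum lies in $\Sp_{2i,2i}(f)$. The statements on $\alpha_j(f)$ follow from this and from the bound $\log|\la|\leq NP_f(j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpol}]
On each component of $X_\infty$, both polygons of $f^m$ are the function $x\mapsto\frac12mx\log q$. So Theorem \ref{thmgeneral} gives $|\la|=q^{w/2}$. The embedding $\overline{\Q}_l\hookrightarrow\C$ was arbitrary, so the same holds for all conjugates of $\la$.

If $X$ is a normal variety, the trace map of the finite morphism $f$ shows that $f^*$ is injective. Different weights then have no eigenvalue in common. Hence $W_wH^j(X)$ is the sum of the generalized eigenspaces with $|\la|\leq q^{w/2}$. The sums of those with $|\la|=q^{w/2}$ are defined over $\Q_l$ and split the filtration. Over $\C$, the projectors onto these summands are polynomials in $f^*$ with rational coefficients, so they are morphisms of mixed Hodge structures.
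\end{proof}

\begin{proof}[Proof of Corollary \ref{corpair}]
The sequence $H^{j-1}(S)\to H^j(X,S)\to H^j(X)$ stays exact after applying $\Gr_w$. Apply Theorem \ref{thmmain} to the last term. Apply Theorem \ref{thmgeneral} and Lemma \ref{lemsub}, with $c\geq1$, to the first.
\end{proof}

\end{document}
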